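\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\SP}{\mathrm{SP}}
\newcommand{\GP}{\Gamma\mathrm{P}}
\newcommand{\sn}{\mathfrak S_n}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbc}{\mathbb C}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbf}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\imm}{imm}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The Embedding Dimension of Symmetric Products and Permutation Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an error logarithmic in $d$, the smallest Euclidean space that contains the $n$-th symmetric product of $\bbr^d$. For every fixed $n$ its dimension is $(2n-\alpha(n))d+O(\log d)$, where $\alpha(n)$ is the number of ones in the dyadic expansion of $n$. The same formula governs embeddings and immersions of the configuration space of $n$ unordered points. The lower bound comes from Drinfeld level structures in Morava $E$-theory, and the upper bound from acyclic complexes whose stabilizers are $2$-groups. Both bounds extend to other permutation products. As an application, Chisholm's lower bound for $k$-regular maps, proved for $d$ a power of two, holds in every dimension up to $O(\log d)$.
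\end{abstract}

\maketitle

\section{Introduction}

Symmetric products of a manifold of dimension at least three are singular spaces. In this paper we measure how singular they are, by asking how many Euclidean coordinates it takes to write them down. We answer this question up to a logarithmic error.

For a subgroup $\Gamma$ of the symmetric group $\sn$, the \textit{permutation product} $\GP^n(\bbr^d)$ is the orbit space $(\bbr^d)^n/\Gamma$. When $\Gamma=\sn$ it is the symmetric product $\SP^n(\bbr^d)$. We write $F(\bbr^d,n)$ for the space of $n$-tuples of distinct points, and $B(\bbr^d,n)=F(\bbr^d,n)/\sn$ for the complement of the fat diagonal in $\SP^n(\bbr^d)$. For a space $Y$, let $\emb Y$ be the least $N$ such that $Y$ embeds topologically in $\bbr^N$. Let $\imm Y$ be the least $N$ for which there is a continuous, locally injective map $Y\to\bbr^N$.

Kallel and Taamallah \cite{kt} describe a neighborhood of the diagonal in a permutation product of a manifold as a bundle of cones, and they use such cones to decide when fat diagonals are manifolds. Our question is the quantitative form of theirs. It also asks how many continuous symmetric functions are needed to tell apart all clouds of $n$ points in $\bbr^d$. In this form it has been much discussed in machine learning, where the standard bounds are
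$$nd\leq \emb\SP^n(\bbr^d)\leq 2nd+1$$
(see \cite{amir}). For $n=2$ the problem is a version of the immersion problem for real projective spaces, and the answer $3d-O(\log d)$ is essentially a theorem of Davis \cite{davis}. For larger $n$ one can use Stiefel--Whitney classes of configuration spaces \cite{chisholm,bcclz}, but these give good bounds only when $d$ has a favorable dyadic expansion.

Let $\alpha(n)$ be the number of ones in the dyadic expansion of $n$. Our main result is the following.

\begin{theorem}\label{main}
For every $n\geq1$ there is a constant $C$ such that, for all $d\geq2$,
$$(2n-\alpha(n))d-C\log d\ \leq\ \imm B(\bbr^d,n)\ \leq\ \emb\SP^n(\bbr^d)\ \leq\ (2n-\alpha(n))d+C.$$
\end{theorem}

The same estimates therefore hold for every space between $B(\bbr^d,n)$ and $\SP^n(\bbr^d)$, in particular for the spaces of configurations of bounded multiplicity. The factor $2$ in the general position bound cannot be lowered, since $(2n-\alpha(n))/n$ tends to $2$. The logarithm cannot be removed either (Example \ref{square}).

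Both halves of Theorem \ref{main} are cases of statements about permutation products. Partition $\{1,\dots,n\}$ into $r$ blocks, and identify the $b$-th block with a vector space $A_b=\bbf_2^{a_b}$, $a_b\geq0$. Let each $A_b$ act on its own block by translations. We call $A_1\times\cdots\times A_r\subset\sn$ a \textit{translation subgroup with $r$ blocks}.

\begin{theorem}\label{general}
There is a constant $C$, depending only on $n$, with the following properties for all $\Gamma\subset\sn$ and $d\geq2$.
\begin{itemize}
\item[(i)] If $\Gamma$ has $r_0$ orbits on $\{1,\dots,n\}$ and a Sylow $2$-subgroup of $\Gamma$ has $r$ orbits, then
$$\emb\GP^n(\bbr^d)\leq\max\Bigl(2n-r,\ \frac{3n-r_0}{2}\Bigr)d+C.$$
\item[(ii)] If $\Gamma$ contains a translation subgroup with $r$ blocks, then
$$\imm\bigl(F(\bbr^d,n)/\Gamma\bigr)\geq(2n-r)d-C\log d.$$
\end{itemize}
\end{theorem}

Part (i) is proved in \S\ref{upper}. The obstruction to embedding lives at the prime $2$, as in the work of Rees on manifolds with odd torsion \cite{rees}. The action of $\Gamma$ is not free, so we do not have a stable transfer with which to pass to a Sylow subgroup. We use instead an acyclic complex whose dimension does not depend on $d$.

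Part (ii) occupies \S\S\ref{spheres}--\ref{lower}. We reduce it to a Borsuk--Ulam problem for an elementary abelian $2$-group, and then to a question of ideal membership in Drinfeld's ring of level structures \cite{drinfeld}. This ring is a characteristic zero deformation of the mod $2$ cohomology of the group, so an even binomial coefficient no longer destroys the obstruction. The idea of exploiting binomial coefficients of small $2$-adic valuation in a complex oriented theory goes back to Astey and Davis \cite{astey,davis}, who dealt with groups of rank two. Here the rank and the chromatic height are arbitrary.

The last part of the paper concerns $k$-\textit{regular} maps $\bbr^d\to\bbr^N$. These are the continuous maps that send any $k$ distinct points to linearly independent vectors. Finding the least possible $N$ is an old problem of Borsuk in approximation theory. Cohen and Handel \cite{ch} (for $d=2$) and Chisholm \cite{chisholm} (for $d$ a power of two) proved that $N\geq(k-\alpha(k))d+\alpha(k)$. This bound was later announced for all $d$, but the proof was invalidated in \cite{bcclz}, where weaker bounds are obtained for general $d$. In \S\ref{regular} we deduce the following.

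\begin{theorem}\label{kreg}
For every $k\geq2$ there is a constant $C$ such that any $k$-regular map $\bbr^d\to\bbr^N$, $d\geq2$, satisfies $N\geq(k-\alpha(k))d-C\log d$. If $k$ is a power of two, the least possible $N$ is $(k-1)d+O(\log d)$.
\end{theorem}

We also show there that holomorphic invariants cannot realize the saving provided by $\alpha(n)$ (Proposition \ref{holomorphic}). Our constants grow quickly with $n$. We do not determine the growth of $\emb\SP^n(\bbr^d)$ when $d$ is fixed and $n$ tends to infinity.

\section{A Sample of Small Cases}\label{sample}

From now on $n$ is fixed, and implied constants depend only on $n$. We write $C_2$ for the group of order two. If $W$ is an orthogonal representation, $S(W)$ is its unit sphere and $kW$ is the sum of $k$ copies of $W$.

Suppose $\Gamma$ has $r_0$ orbits, and let $X\subset(\bbr^d)^n$ be the orthogonal complement of the $\Gamma$-fixed vectors. Then $\dim X=(n-r_0)d$ and
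\begin{equation}\label{split}
\GP^n(\bbr^d)\cong\bbr^{r_0d}\times X/\Gamma .
\end{equation}
The second factor is the open cone on $S(X)/\Gamma$.

\begin{example}
The space $\SP^n(\bbr)$ is a convex chamber in $\bbr^n$, and $\SP^n(\bbc)\cong\bbc^n$. So the embedding dimension is $nd$ when $d\leq2$. Theorem \ref{main} shows that these two cases are misleading.
\end{example}

\begin{example}\label{square}
For $n=2$ the cone in (\ref{split}) is the cone on $\bbr P^{d-1}$, and $B(\bbr^d,2)\cong\bbr^{d+1}\times\bbr P^{d-1}$. Let $d=2^k\geq4$. All positive-dimensional Stiefel--Whitney classes of $\bbr P^{d-1}$ vanish, so they give nothing beyond the trivial bound $2d$. On the other hand, $\bbr P^{d-1}$ immerses in $\bbr^{2d-2-k}$ by \cite{cohen}, whence
$$\imm B(\bbr^d,2)\leq3d-1-\log_2d .$$
The error term in the lower bound of Theorem \ref{main} thus has the correct order.
\end{example}

\begin{example}
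The leading coefficients $2n-\alpha(n)$ for $n=2,\dots,8$ are $3$, $4$, $7$, $8$, $10$, $11$, $15$. Suppose that $n=2^a$ and that $\Gamma$ contains the translations of $\bbf_2^a$, as affine groups do. Then Theorem \ref{general} gives $\emb\GP^n(\bbr^d)=(2n-1)d+O(\log d)$. By contrast, for odd $n$ the cyclic product $(\bbr^d)^n/\bbz_n$ embeds in dimension $(3n-1)d/2+O(1)$.
\end{example}

\section{Acyclic Complexes and the Upper Bound}\label{upper}

In this section homology has coefficients in $\bbf_2$, and ``acyclic'' refers to these coefficients. We will use the embedding theorem of Weber \cite{weber}:

\smallskip
\textit{Let $Y$ be a compact polyhedron and let $2N\geq3(\dim Y+1)$. If there is a $C_2$-map from $F(Y,2)$ to the antipodal sphere $S^{N-1}$, then $Y$ embeds in $\bbr^N$.}
\smallskip

The following construction is of a standard kind, going back to Oliver \cite{oliver}. We include the proof for completeness.

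\begin{lemma}\label{acyclic}
Every finite group $G$ acts on a countable finite-dimensional simplicial complex $K$ in such a way that
\begin{itemize}
\item[(a)] all stabilizers are $2$-groups;
\item[(b)] $K/G'$ is acyclic for every subgroup $G'\subset G$;
\item[(c)] an element preserving a simplex fixes its vertices, and the stabilizers of these vertices are totally ordered by inclusion.
\end{itemize}
\end{lemma}

\begin{proof}
We build a $G$-CW complex satisfying (a) in which $K^Q$ is acyclic for every $2$-subgroup $Q$. We treat the conjugacy classes of $2$-subgroups in decreasing order of size. Let $Q$ be the next one, and put $\bar N=N_G(Q)/Q$. Attaching cells of type $G/Q$ adds free $\bar N$-cells to $K^Q$ and does not change the fixed sets already treated. So we may arrange that $K^Q$ is $m$-dimensional and $(m-1)$-connected, for some $m\geq2$.

We claim that $H_m(K^Q)$ is a projective $\bbf_2[\bar N]$-module. It suffices to check this over a Sylow $2$-subgroup $S$ of $\bar N$, which we may assume non-trivial. Let $\Sigma\subset K^Q$ be the set of points with non-trivial stabilizer in $S$. It is a finite union of fixed sets of $2$-groups strictly containing $Q$, and the intersections of these sets are of the same kind. Hence $\Sigma$ is acyclic. The chain complex of $(K^Q,\Sigma)$ consists of free $\bbf_2[S]$-modules, and its only homology is $H_m(K^Q)$, in top degree. This proves the claim.

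Now attach countably many $m$-cells of type $G/Q$ by constant maps. By Eilenberg's trick $H_m(K^Q)$ becomes free. By the Hurewicz theorem a basis is represented by spheres, and attaching $(m+1)$-cells along them makes $K^Q$ acyclic.

If $G'$ is a $2$-group, the map from $K$ to a point is a homology isomorphism on the fixed sets of all subgroups of $G'$, and hence on orbit spaces. For general $G'$, the homological transfer makes $H_*(K/G')$ a summand of the homology of the quotient by a Sylow $2$-subgroup \cite[Ch.~III]{bredon}. This gives (b). For (c), pass to an equivariantly homotopy equivalent simplicial complex and subdivide it twice.
\end{proof}

\begin{proposition}\label{equivariant}
Let $G$ be a finite group, $H$ a subgroup of index two, $P$ a Sylow $2$-subgroup of $G$, and $K$ as in Lemma \ref{acyclic}. Let $W$ be an orthogonal representation of $G$, and let $U\subset W$ be the set of vectors whose stabilizer lies in $H$. Suppose that
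$$N>\dim W-\dim W^P+\dim K\qquad\text{and}\qquad 2(N-1)>\dim W.$$
Then there is a $C_2$-map $U/H\to S^{N-1}$.
\end{proposition}

\begin{proof}
If all stabilizers of a $G$-space lie in $H$, the character $G\to G/H=\{\pm1\}$ defines a real line bundle $\ell$ on its orbit space. We need a nowhere zero section of $N\ell$ over $B=U/G$. We first find one over $B'=(U\times K)/G$.

For a subgroup $Q$, let $p_Q$ be the orthogonal projection of $W$ onto $(W^Q)^\perp$. Let $\kappa\in K$ lie in the interior of a simplex $\sigma$. Order the vertices of $\sigma$ so that their stabilizers satisfy $Q_0\supset\cdots\supset Q_l$, and let $t_0,\dots,t_l$ be the barycentric coordinates of $\kappa$. Put
$$p_\kappa=\sum_it_i\,p_{Q_i},\qquad W_\sigma=(W^{Q_0})^\perp .$$
The image of $p_\kappa$ lies in $W_\sigma$, and $W_{\sigma'}\subset W_\sigma$ when $\sigma'$ is a face of $\sigma$. Since $Q_0$ is conjugate into $P$, we have $\dim W_\sigma\leq\dim W-\dim W^P$. So $\bigcup_\sigma W_\sigma\times\sigma$ is a $G$-polyhedron of dimension less than $N$. Let $\Omega$ be its open subset of points with stabilizer in $H$.

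The continuous $G$-map $(v,\kappa)\mapsto(p_\kappa v,\kappa)$ sends $U\times K$ into $\Omega$. Indeed, if $g$ fixes $(p_\kappa v,\kappa)$, then $g\in Q_l$. As $v-p_\kappa v\in W^{Q_l}$, the element $g$ also fixes $v$, and so $g\in H$. Now $\Omega/G$ has the homotopy type of a complex of dimension less than $N$. Hence $N\ell$ has a nowhere zero section over $\Omega/G$, and therefore over $B'$.

It remains to descend to $B$. This space has the homotopy type of a finite complex of dimension less than $2(N-1)$. In this range $N\ell$ has a nowhere zero section if and only if its stable cohomotopy Euler class $\gamma$ vanishes \cite[Part II, \S4]{cj}. The class $\gamma$ lies in the finitely generated group $\pi^0(B^{-N\ell})$, where $B^{-N\ell}$ is the Thom spectrum.

The class $\gamma$ vanishes on the double cover $U/H\to B$, over which $\ell$ is trivial. Pullback to this cover followed by transfer is multiplication by an element of $\pi^0(B_+)$ of the form $2+(\text{nilpotent})$. So $\gamma$ is killed by a power of $2$.

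By Lemma \ref{acyclic}(b) and induction over the equivariant cells of $U$, the map $B'\to B$ is an isomorphism in mod $2$ homology. The same is then true of the map of Thom spectra, which therefore induces an isomorphism on maps into the $2$-completed sphere spectrum. Since $\gamma$ vanishes over $B'$, it vanishes in $\pi^0(B^{-N\ell})\otimes\bbz_2^\wedge$. Being $2$-power torsion, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(i)]
Let $X$ be as in (\ref{split}). Let $G=\Gamma\wr C_2$ act on $W=X\oplus X$, and put $H=\Gamma\times\Gamma$. A pair $(x,y)$ is fixed by an element outside $H$ exactly when $x\in\Gamma y$. Hence $U/H=F(X/\Gamma,2)$.

If $\Gamma_2$ is a Sylow $2$-subgroup of $\Gamma$, then $P=\Gamma_2\wr C_2$ is one of $G$, and $W^P\cong X^{\Gamma_2}$ has dimension $(r-r_0)d$. Let $N$ be the least integer with
$$N>(2n-r-r_0)d+\dim K\qquad\text{and}\qquad2N\geq3(\dim X+1).$$
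Proposition \ref{equivariant} gives a $C_2$-map $F(X/\Gamma,2)\to S^{N-1}$. We restrict it to the compact polyhedron $Y=(X\cap[-1,1]^{nd})/\Gamma$. By Weber's theorem $Y$ embeds in $\bbr^N$. The interior of $Y$ in $X/\Gamma$ is homeomorphic to $X/\Gamma$, so $\GP^n(\bbr^d)$ embeds in $\bbr^{r_0d+N}$. This is the stated bound, because $K$ does not depend on $d$.
\end{proof}

\section{Configurations and Products of Spheres}\label{spheres}

In this section and the next two, $\Gamma$ contains the translation subgroup $A=A_1\times\cdots\times A_r$, with $A_b=\bbf_2^{a_b}$ and $n=\sum2^{a_b}$. The group $\hat A=A\times C_2$ is elementary abelian of rank
$$h=1+\sum_ba_b\leq n .$$
We write its group of real characters additively. It has a basis consisting of the sign character $\chi$ of $C_2$ and the coordinate characters $\lambda_{b,i}$, indexed by
$$I=\{(b,i)\mid1\leq b\leq r,\ 1\leq i\leq a_b\}.$$
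Let $\Lambda_{b,i}$ be the span of $\lambda_{b,1},\dots,\lambda_{b,i}$, so that $\Lambda_{b,0}=0$. Define real representations
$$V_{b,i}=\bigoplus_{\lambda\in\Lambda_{b,i}\setminus\Lambda_{b,i-1}}\lambda,\qquad\qquad V_0=\bbr^n\otimes\chi=\bigoplus_{b=1}^r\ \bigoplus_{\lambda\in\Lambda_{b,a_b}}(\chi+\lambda).$$
For $k=(b,i)\in I$ we put $w_k=\dim V_k=2^{i-1}$. Note that $\sum_kw_k=n-r$.

\begin{proposition}\label{borsuk}
There is a real representation $T$ of $\hat A$, independent of $d$ and without non-zero fixed vectors, with the following property. If $F(\bbr^d,n)/\Gamma$ has a continuous locally injective map to $\bbr^N$, then there is an $\hat A$-map
$$S(dV_0)\times\prod_{k\in I}S(dV_k)\longrightarrow S(N\chi\oplus T).$$
\end{proposition}

\begin{proof}
View $dV_{b,i}$ as the space of functions $z:A_b\to\bbr^d$ that depend only on the first $i$ coordinates and change sign when the $i$-th coordinate is changed. Scale the norm so that $z$ is a unit vector when $|z(u)|^2$ has mean $1$ over $u\in A_b$. Put $\Pi=\prod_{k\in I}S(dV_k)$.

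Let $T$ be the sum, over $(b,i)\in I$, of the spaces of real functions on $A_b$ with mean zero. Define an equivariant map $\tau:\Pi\to T$ by sending $(z_{b,i})$ to the functions $u\mapsto|z_{b,i}(u)|^2-1$. On the compact set $M=\tau^{-1}(0)$ all the $z_{b,i}(u)$ are unit vectors.

Choose points $y_1,\dots,y_r\in\bbr^d$ at mutual distance at least $2$. To $z\in M$ associate the $n$ points
$$\xi_{b,u}(z)=y_b+\sum_{i=1}^{a_b}3^{-i}z_{b,i}(u),\qquad1\leq b\leq r,\quad u\in A_b .$$
These are the familiar epicycles of \cite{hung,bcclz}. If $u,u'\in A_b$ first differ in the $i$-th coordinate, then
$$|\xi_{b,u}-\xi_{b,u'}|\geq2\cdot3^{-i}-2\sum_{j>i}3^{-j}>0 .$$
Points of different blocks are also distinct. So $\xi$ is an $A$-map $M\to F(\bbr^d,n)$.

The given map lifts to a $\Gamma$-invariant locally injective map $f:F(\bbr^d,n)\to\bbr^N$. By compactness there is $\eta>0$ such that $f$ is defined and injective on the closed $\eta$-ball around each point of $\xi(M)$. Then
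$$g(v,z)=f(\xi(z)+\eta v)-f(\xi(z)-\eta v)$$
is a nowhere zero $\hat A$-map $S(dV_0)\times M\to N\chi$. Extend $g$ to $S(dV_0)\times\Pi$ by Tietze's theorem, and make the extension equivariant by averaging. The pair $(g,\tau)$ has no zero, and we normalize it.
\end{proof}

\section{Euler Classes and Level Structures}\label{level}

Let $E$ be the Morava $E$-theory of a formal group of height $h$ over $\bbf_2$, so that $E^0=\bbz_2^\wedge[[u_1,\dots,u_{h-1}]]$. Fix a complex orientation in degree zero, with formal group law $+_E$. Its $2$-series is $[2](t)=(\text{unit})\cdot g(t)$, where $g$ is a monic polynomial of degree $2^h$.

Put $R=E^0(B\hat A)$. For each character $\lambda$, let $e_\lambda\in R$ be the Euler class of its complexification. Then $e_{\lambda+\lambda'}=e_\lambda+_Ee_{\lambda'}$. The ring $R$ is the quotient of the power series ring over $E^0$ on the classes $e_\lambda$, with $\lambda$ in a basis, by the relations $[2](e_\lambda)=0$. The odd cohomology vanishes \cite[\S5]{hkr}.

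Let $J\subset R$ be the ideal generated by the coefficients of $g(t)-\prod_\lambda(t-e_\lambda)$. The quotient
$$\cD=R/J$$
is the ring that classifies level structures of level $2$. We use the following theorem of Drinfeld \cite[Proposition 4.3]{drinfeld}:

\smallskip
\textit{The ring $\cD$ is a regular local ring of dimension $h$, finite and flat over $E^0$. As $\lambda$ runs through a basis, the $e_\lambda$ form a regular system of parameters.}
\smallskip

Let $\mathfrak m$ be the maximal ideal of $\cD$. The \textit{order} of a non-zero element $y$ is the largest $j$ with $y\in\mathfrak m^j$, and its \textit{initial form} $\bar y$ is its class in $\mathfrak m^j/\mathfrak m^{j+1}$. The graded ring $\gr\cD$ is the polynomial ring $\bbf_2[\chi,\lambda_{b,i}]$, and $\bar e_\lambda=\lambda$. Put $e=\prod_{\lambda\neq0}e_\lambda$.

\begin{lemma}\label{two}
There is an integer $c_0$ with $e^{c_0}J=0$. In $\cD$, the integer $2$ is a unit multiple of $e$. In particular it has order $2^h-1$.
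\end{lemma}

\begin{proof}
The difference $e_\lambda-e_{\lambda'}$ is a unit multiple of $e_{\lambda+\lambda'}$. So in $R[e^{-1}]$ the $e_\lambda$ are $2^h$ roots of $g$ with invertible differences, and $g(t)=\prod(t-e_\lambda)$ there. Thus $J[e^{-1}]=0$, and $J$ is finitely generated. For the second claim, compare the coefficients of $t$ in the identity $[2](t)=(\text{unit})\cdot\prod(t-e_\lambda)$ over $\cD$.
\end{proof}

We next choose parameters of $\cD$ in which the formal group law disappears. Put $x=e_\chi$, and define
$$x_{b,i}=\prod_{\lambda\in\Lambda_{b,i}}e_{\chi+\lambda},\qquad x'_{b,i}=\prod_{\lambda\in\Lambda_{b,i}\setminus\Lambda_{b,i-1}}e_{\chi+\lambda},\qquad s_{b,i}=x_{b,i-1}+x'_{b,i}.$$
Then $x_{b,0}=x$, and we have the exact recursion
\begin{equation}\label{recursion}
x_{b,i}=x_{b,i-1}\,(s_{b,i}-x_{b,i-1}).
\end{equation}
The Euler class of $V_0\otimes\bbc$ is $\Phi=\prod_bx_{b,a_b}$. For $k\in I$, let $v_k$ be the Euler class of $V_k\otimes\bbc$. The $v_k$ are lifts of the invariants of M\`ui \cite{mui}.

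\begin{lemma}\label{parameters}
In $\cD$, each $s_k$ is a unit multiple of $v_k$ and has order $w_k$. The initial forms $\bar x$ and $\bar s_k$ $(k\in I)$ form a regular sequence in $\gr\cD$. The elements $\Phi$ and $s_k$ $(k\in I)$ form a system of parameters of $\cD$.
\end{lemma}

\begin{proof}
Let $k=(b,i)$ and $\lambda\in\Lambda_{b,i}\setminus\Lambda_{b,i-1}$. Modulo $e_\lambda$ we have $e_{\chi+\lambda'+\lambda}\equiv e_{\chi+\lambda'}$ for all $\lambda'$, so $x'_{b,i}\equiv x_{b,i-1}$. Also $2\equiv0$ by Lemma \ref{two}. Hence $e_\lambda$ divides $s_k$. The $e_\lambda$ are pairwise non-associate primes of the factorial ring $\cD$, so $v_k$ divides $s_k$.

The polynomial $\phi(t)=\prod_{\lambda\in\Lambda_{b,i-1}}(t+\lambda)$ over $\gr\cD$ is additive. The initial forms of $x_{b,i-1}$ and $x'_{b,i}$ are $\phi(\chi)$ and $\phi(\chi+\lambda_{b,i})$. Their sum is $\phi(\lambda_{b,i})=\bar v_k\neq0$. So $s_k$ and $v_k$ have the same order, and their quotient is a unit.

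Modulo $\lambda_{b,1},\dots,\lambda_{b,i-1}$, the form $\bar s_{b,i}$ is a power of $\lambda_{b,i}$. Therefore $\bar x$ and the $\bar s_k$ form a homogeneous system of parameters of a polynomial ring, and so a regular sequence. Finally, (\ref{recursion}) gives $\Phi\equiv\pm x^n$ modulo the $s_k$.
\end{proof}

\begin{proposition}\label{membership}
There is an integer $c$, independent of $d$, with the following property. Suppose that $F(\bbr^d,n)/\Gamma$ has a continuous locally injective map to $\bbr^{2N'}$, and let $1\leq\mu,\mu'\leq d/2$. Then
$$2^cx^{N'}\in\bigl(\Phi^\mu,\ s_k^{\mu'}\ (k\in I)\bigr)\,\cD .$$
\end{proposition}

\begin{proof}
Let $W_1,\dots,W_h$ be the complex representations $\mu V_0\otimes\bbc$ and $\mu'V_k\otimes\bbc$. Let $f=(f_1,\dots,f_h)$ be the sequence of their Euler classes, namely $\Phi^\mu$ and the $v_k^{\mu'}$. By Lemma \ref{parameters}, $f$ is a regular sequence on $\cD$, and it generates the ideal in the statement.

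Put $Z=\prod S(W_j)$. Restricting the map of Proposition \ref{borsuk} gives an equivariant map from $Z$ to the sphere of $(N'\chi\oplus T)\otimes\bbc$. So the Euler class of this representation vanishes in the Borel cohomology $E^0(Z_{h\hat A})$. Since $T$ has no trivial summand, this class divides $e^{\dim T}x^{N'}$. Thus $e^{\dim T}x^{N'}$ lies in the kernel of $R/(f)\to E^0(Z_{h\hat A})$.

We now bound this kernel. Smash together the cofibrations $S(W_j)_+\to S^0\to S^{W_j}$ and apply the Thom isomorphism. The result is a spectral sequence of $R$-modules converging to $E^*(Z_{h\hat A})$. Its second page consists of the Koszul homology groups $H_p(f;R)$, $0\leq p\leq h$, repeated $2$-periodically, and its edge map is the map above. Hence the kernel has a filtration with at most $h$ quotients, each a subquotient of some $H_p(f;R)$ with $p\geq1$.

By Lemma \ref{two}, multiplication by $e^{c_0}$ on $R$ factors through the $R$-module $\cD$, and $H_p(f;\cD)=0$ for $p\geq1$. So $e^{c_0}$ kills $H_p(f;R)$ for $p\geq1$, and $e^{hc_0}$ kills the kernel. With $c=hc_0+\dim T$ we obtain $e^cx^{N'}\in(f)R$. We pass to $\cD$, where $e$ is a unit multiple of $2$.
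\end{proof}

\section{The Lower Bound}\label{lower}

It remains to show that the membership in Proposition \ref{membership} fails for suitable exponents. We will expand $\Phi^{-\mu}$ and isolate one term whose coefficient is less divisible by $2$ than those of all its neighbors. Write $\nu(\cdot)$ for the $2$-adic valuation. By Kummer's theorem, $\nu\binom{a+b}{b}$ is the number of carries in the dyadic addition of $a$ and $b$.

\begin{lemma}\label{kummer}
Let $u,u'$ be positive odd integers. For integers $\beta,\epsilon$ with $|\beta|+|\epsilon|<2^t$, put
$$\nu(\beta,\epsilon)=\nu\binom{(2^tu+\beta-1)+(2^tu'+\epsilon)}{2^tu'+\epsilon}.$$
Then $\nu(\beta,\epsilon)\geq\nu(0,0)-1$. If $\epsilon\neq0$, then $\nu(0,\epsilon)\geq\nu(0,0)-1+t-\nu(\epsilon)$.
\end{lemma}

\begin{proof}
Delete the last $t$ digits from the two summands $2^tu+\beta-1$ and $2^tu'+\epsilon$, and from their sum. This leaves integers
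$$U\in\{u-1,u\},\qquad U'\in\{u'-1,u'\},\qquad S\in\{u+u'-1,u+u'\}.$$
The number of carries produced in positions $\geq t$ is $\alpha(U)+\alpha(U')+\delta-\alpha(S)$, where $\delta\in\{0,1\}$ is the incoming carry. For $\beta=\epsilon=0$ there are no other carries, and we get
$$\nu(0,0)=\alpha(u)-1+\alpha(u')-\alpha(u+u'-1).$$
In general $\alpha(U)\geq\alpha(u)-1$ and $\alpha(U')\geq\alpha(u')-1$, since $u$ and $u'$ are odd. Also $\alpha(S)\leq\alpha(u+u'-1)$, since $u+u'$ is even. So at least $\nu(0,0)-1$ carries are produced in positions $\geq t$.

If $\beta=0$, the last $t$ digits of the first summand are ones. If moreover $\epsilon\neq0$, there is then a further carry in each of the positions $\nu(\epsilon),\dots,t-1$.
\end{proof}

\begin{proposition}\label{nonmembership}
Let $c\geq0$. Let $L,t,q$ be positive integers with $q$ odd, and put $\mu=2^tq$. Suppose that
$$L\geq2^n\bigl(c+n\log_2(n\mu)\bigr)\qquad\text{and}\qquad2^t\geq2^nn^2L .$$
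Then $2^cx^{(2n-r)\mu-L}$ does not belong to the ideal $\bigl(\Phi^\mu,\ s_k^{\mu+L}\ (k\in I)\bigr)\cD$.
\end{proposition}

\begin{proof}
We proceed in three steps.

\smallskip
\textit{The expansion.} Let $\cD'=\cD/(s_k^{\mu+L}\ (k\in I))$. In this ring $x$ is not a zero divisor, and the $s_k$ are nilpotent. So the $x_{b,i}$ are invertible in $\cD'[x^{-1}]$, and (\ref{recursion}) gives, for any $m\geq1$,
$$x_{b,i}^{-m}=(-1)^m\sum_{j\geq0}\binom{m-1+j}{j}\,s_{b,i}^{\,j}\;x_{b,i-1}^{-2m-j}.$$
Iterating this in each block and multiplying the results, we find
\begin{equation}\label{expansion}
\Phi^{-\mu}=\sum_jc_j\,s^j\,x^{-n\mu-w\cdot j},\qquad c_j=\pm\prod_{k\in I}\binom{m_k-1+j_k}{j_k}.
\end{equation}
Here $j=(j_k)_{k\in I}$ runs over the multi-indices with $0\leq j_k<\mu+L$, and $w\cdot j=\sum w_kj_k$. The integers $m_k$ depend on $j$ through
$$m_{b,a_b}=\mu,\qquad m_{b,i-1}=2m_{b,i}+j_{b,i}.$$

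Let $j^0$ be the multi-index with all entries equal to $\mu$, and write $j=j^0+\epsilon$. Since $w\cdot j^0=(n-r)\mu$, we have
$$x^{(2n-r)\mu-L}\,\Phi^{-\mu}=\sum_jc_j\,s^j\,x^{-L-w\cdot\epsilon}.$$
Let $\mathcal J$ be the set of those $j$ for which the exponent of $x$ is negative. It contains $j^0$. For $j\in\mathcal J$ we have $\epsilon_k<L$ for all $k$, and $w\cdot\epsilon>-L$. As $\sum w_k\leq n-1$, it follows that
$$|\epsilon_k|<nL\qquad\text{and}\qquad0<L+w\cdot\epsilon\leq nL .$$

Suppose now that the proposition is false. Then $2^cx^{(2n-r)\mu-L}\Phi^{-\mu}$ lies in $\cD'$. We discard the terms with $j\notin\mathcal J$, which lie in $\cD'$, and multiply by $x^{nL}$. This yields
\begin{equation}\label{relation}
2^c\sum_{j\in\mathcal J}c_j\,s^j\,x^{nL-L-w\cdot\epsilon}\ \in\ \bigl(x^{nL},\ s_k^{\mu+L}\ (k\in I)\bigr)\,\cD .
\end{equation}

\smallskip
\textit{The valuations.} Put $\nu_0=\nu(c_{j^0})$. For $j=j^0$ we have $m_{b,i}=(2^{a_b-i+1}-1)\mu$, an odd multiple of $2^t$, and $m_{b,i}+\mu\leq n\mu$. Each factor of $c_{j^0}$ thus has valuation at most $\log_2(n\mu)$, and
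\begin{equation}\label{central}
\nu_0\leq n\log_2(n\mu).
\end{equation}
For a general $j\in\mathcal J$, the integer $m_{b,i}$ differs from its value at $j^0$ by
$$\beta_{b,i}=\sum_{i'>i}2^{i'-i-1}\epsilon_{b,i'},$$
and $|\beta_k|+|\epsilon_k|<n^2L<2^t$. So Lemma \ref{kummer} applies to every factor of $c_j$. If $j\neq j^0$, choose a block $b$ in which $\epsilon$ does not vanish, and take the largest $i$ with $\epsilon_{b,i}\neq0$. Then $\beta_{b,i}=0$, and the second assertion of the lemma applies to that factor. There are $h-1<n$ factors in all. Hence
$$\nu(c_j)\geq\nu_0-(h-1)+t-\log_2(nL)>\nu_0\qquad\text{for }j\in\mathcal J,\ j\neq j^0 .$$

\smallskip
\textit{The initial form.} The monomials $s^jx^{nL-L-w\cdot\epsilon}$ in (\ref{relation}) all have the same order, and the integer $2$ has positive order. So the initial form of the left side of (\ref{relation}) comes from $j^0$ alone. It equals
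$$\bar2^{\,c+\nu_0}\ \bar x^{\,nL-L}\prod_k\bar s_k^{\,\mu},$$
where $\bar2\in\gr\cD$ is the initial form of $2$, a non-zero form of degree $2^h-1$.

The forms $\bar x,\bar s_k$ are a regular sequence. Therefore the initial form of any element of the ideal in (\ref{relation}) lies in the ideal of $\gr\cD$ generated by $\bar x^{nL}$ and the $\bar s_k^{\mu+L}$ (see \cite{vv}). Using regularity once more to cancel the monomial, we get
$$\bar2^{\,c+\nu_0}\in\bigl(\bar x^L,\ \bar s_k^L\ (k\in I)\bigr).$$
Non-zero forms in this ideal have degree at least $L$. But the left side has degree $(2^h-1)(c+\nu_0)$, which is less than $L$ by (\ref{central}). This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(ii)]
By enlarging $C$ we may assume that $d$ is large. Let $c$ be as in Proposition \ref{membership}, and put $L=\lceil2^n(c+n\log_2(nd))\rceil$. Let $t$ be the least integer with $2^t\geq2^nn^2L$. Let $q$ be the largest odd integer such that $\mu=2^tq$ satisfies $\mu+L\leq d/2$. Both $L$ and $2^t$ are $O(\log d)$, so $\mu=d/2-O(\log d)$.

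Apply Propositions \ref{membership} and \ref{nonmembership} with $\mu'=\mu+L$ and $N'=(2n-r)\mu-L$. They show that $F(\bbr^d,n)/\Gamma$ has no continuous locally injective map to $\bbr^{2N'}$. Since $2N'=(2n-r)d-O(\log d)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The dyadic expansion of $n$ gives a translation subgroup of $\sn$ with $\alpha(n)$ blocks, and Theorem \ref{general}(ii) yields the first inequality. The second is clear. A Sylow $2$-subgroup of $\sn$ has $\alpha(n)$ orbits. Since $\alpha(n)\leq(n+1)/2$, we have $2n-\alpha(n)\geq(3n-1)/2$. So Theorem \ref{general}(i), with $r_0=1$, yields the third inequality.
\end{proof}

\section{Regular Maps and Holomorphic Invariants}\label{regular}

We begin with the application announced in the introduction.

\begin{proof}[Proof of Theorem \ref{kreg}]
Let $f:\bbr^d\to\bbr^N$ be $k$-regular, and put $n=\lfloor k/2\rfloor$. The map
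$$\SP^n(\bbr^d)\longrightarrow\bbr^N,\qquad[x_1,\dots,x_n]\longmapsto f(x_1)+\cdots+f(x_n)$$
is injective, since a coincidence would be a non-trivial linear relation among the images of at most $2n$ distinct points. As $2n-\alpha(n)=k-\alpha(k)$, the lower bound follows from Theorem \ref{main}. For the last assertion, $k$-regular maps $\bbr^d\to\bbr^{(d+1)(k-1)}$ are constructed in \cite{bjjm}.
\end{proof}

A smooth embedding $f:\bbr^d\to\bbr^N$ is $n$-\textit{skew} if the affine tangent spaces at any $n$ distinct points are affinely independent \cite{bcclz}. In that case the same sum is a smooth immersion of $B(\bbr^d,n)$, and we obtain the following.

\begin{corollary}
An $n$-skew embedding $\bbr^d\to\bbr^N$ satisfies $N\geq(2n-\alpha(n))d-O(\log d)$.
\end{corollary}

By Theorem \ref{main}, the orbits of $\sn$ on $(\bbc^d)^n$ can be separated by $(2n-\alpha(n))d+O(1)$ continuous complex valued invariants. Holomorphic invariants are less efficient. The proof below is a topological form of the method of Dufresne and Jeffries \cite{dj}, and it has no asymptotic error.

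\begin{proposition}\label{holomorphic}
Let $n\geq2$, and suppose that $\Gamma\subset\sn$ contains an $n$-cycle. If holomorphic $\Gamma$-invariant functions $f_1,\dots,f_N$ separate the orbits of $\Gamma$ on $(\bbc^d)^n$, then
$$N\geq(2n-1)d-(n-1).$$
\end{proposition}

\begin{proof}
Let $X\subset(\bbc^d)^n$ be the subspace of tuples with sum zero. The space $W=(\bbc^d)^n\times X$ has complex dimension $m=(2n-1)d$. The equations $f_j(x)=f_j(y)$ cut out in $W$ the union $Z$ of the graphs $\{(gy,y)\mid y\in X\}$, $g\in\Gamma$. So $W\setminus Z$ is a union of $N$ Stein open sets. By Mayer--Vietoris it has no cohomology above degree $m+N-1$.

The intersection of all the graphs is $0$. Let $\mathcal L$ be the poset of their non-zero intersections. The dimensions of these subspaces are among $d,2d,\dots,(n-1)d$, so the order complex of $\mathcal L$ has dimension at most $n-2$.

An $n$-cycle $\sigma\in\Gamma$ acts on $\mathcal L$ through $(x,y)\mapsto(\sigma x,y)$, and it fixes no element. Indeed, an invariant subspace of a graph that contains $(x,y)$ also contains $(\sigma x,y)$. This forces $\sigma x=x$, and then $x=y=0$ because $x\in X$. The Lefschetz number of $\sigma$ is therefore zero, so $\tilde H_i(\mathcal L;\mathbb Q)\neq0$ for some $i\leq n-2$.

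By the Goresky--MacPherson formula \cite{gm}, this group is a summand of $\tilde H^{2m-2-i}(W\setminus Z;\mathbb Q)$. Hence $2m-n\leq m+N-1$.
\end{proof}

\begin{remark}
The barycenter together with a generic projection of the affine variety $X/\Gamma$ gives $(2n-1)d+1$ separating polynomials. So Proposition \ref{holomorphic} determines the least number of separating polynomials to within $n$, for symmetric and cyclic products alike. For $\Gamma=\sn$, the holomorphic and the continuous problems have the same leading term in $d$ exactly when $n$ is a power of two.
\end{remark}

\end{document}
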